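\documentclass[10pt]{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb,amscd}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{step1}{Step 1}
\newtheorem*{step2}{Step 2}
\newtheorem*{step3}{Step 3}
\newtheorem*{step4}{Step 4}
\newtheorem*{question}{Question}

\begin{document}

\title{Rigid Calabi-Yau Threefolds with Tyurin Reduction}
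\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Kawamata-Namikawa smoothing theorem fails for
threefolds in every odd characteristic. The counterexamples are unions
of two rational threefolds along a supersingular K3 surface. They have
no nontrivial deformations in characteristic $p$, but they lift uniquely
to the Witt vectors, and the lifting is a semistable formal model of a
rigid Calabi-Yau threefold. For $p=3$ the construction can be made
projective. It then gives a rigid Calabi-Yau threefold over a number
field whose reduction at a place above $3$ is a Tyurin variety.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the deformations of a normal crossing variety
$X=V_1\cup V_2$ in characteristic $p$. Here $V_1$ and $V_2$ are smooth
projective rational threefolds, and they meet along a K3 surface $S$
which is anticanonical in both. We assume that $X$ is $d$-semistable,
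meaning that the two normal bundles of $S$ are dual to each other. We
call such an $X$ a Tyurin variety, after \cite{Ty}.

Over $\CC$, the theorem of Kawamata and Namikawa \cite{KN}, which
extends work of Friedman \cite{Fr} on surfaces, shows that $X$ can be
smoothed to a Calabi-Yau threefold. It is not necessary for $X$ to be
projective. Felten and Petracci \cite{FP} prove formal smoothability for
all proper $d$-semistable varieties with trivial dualizing sheaf in
characteristic zero. The proofs use Hodge theory in an essential way.
This leaves the problem of whether the theorem survives in
characteristic $p$, at least when $p$ is large compared with the
dimension. To our knowledge this problem has remained open.

Earlier results leave room for a positive answer. Smooth Calabi-Yau
threefolds that do not lift to characteristic zero were found by
Hirokado \cite{Hi}, Schr\"oer \cite{Sr}, Schoen \cite{Sn}, Cynk and van
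Straten \cite{CvS}, and recently by Burek, Chmiel, Cynk and Oczko
\cite{BCCO}, but only in finitely many characteristics. The examples of
Achinger and Zdanowicz \cite{AZ} exist for all $p\geq5$, but their
dimension grows with $p$. On the positive side, Brantner and Taelman
\cite{BT} prove unobstructedness for smooth Calabi-Yau varieties under
cohomological hypotheses, and Shentu \cite{Sh} smooths semistable Fano
varieties under a lifting hypothesis modulo $p^2$.

We show that the answer is negative for every odd $p$. We construct a
Tyurin variety $X$ over $k=\overline{\FF}_p$ that cannot be smoothed even
to first order; in fact all its infinitesimal deformations in
characteristic $p$ are trivial. Assuming liftability does not help,
because $X$ lifts to the Witt vectors $W$ of $k$. The lifting is unique,
and along $S$ its equation is $uv=p$. Thus $X$ has exactly one smoothing,
and the smoothing parameter is the prime $p$ itself.

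The generic fibre of this smoothing is a rigid Calabi-Yau threefold.
Over a complex disc this is impossible. There the cokernel of
$H^2(V_1)\oplus H^2(V_2)\to H^2(S)$ has dimension at least $2$ and
contributes twice to the limit mixed Hodge structure on $H^3$, which
forces $b_3\geq4$. Our surface $S$ is supersingular, and the cokernel
has dimension $1$.

For general $p$ our variety is proper with projective components, and
the generic fibre is a $p$-adic analytic space. We do not claim that it
is algebraic. For $p=3$ we also give a projective example, and hence a
rigid Calabi-Yau threefold over a number field. Schoen \cite{Sn} has
asked how the reductions of such threefolds compare with those of
elliptic curves. The nodal reductions studied in \cite{Sn}, \cite{CvS}
and \cite{CS} suggest a close analogy. Our threefold, however, acquires
neither smooth nor nodal reduction over any finite extension.

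Two ingredients go into the construction. The first is a formula for the
obstruction to smoothing in terms of the extension classes of the two
normal bundle sequences of $S$. The second is a supply of threefolds for
which these classes are supported on the fixed curve of an involution of
$S$. For two suitable involutions the nonvanishing of the obstruction
comes down to a residue at a single point. The device of gluing through
an automorphism of $S$ of infinite order, and then blowing up many curves
to restore $d$-semistability, is due to Hashimoto and Sano \cite{HS},
who used it over $\CC$.

Section 2 contains the obstruction formula. In section 3 we attach
threefolds to involutions and compute their extension classes. In
section 4 we define $X$, starting from a Kummer surface. In section 5 we
determine its deformations.

\section{Tyurin varieties}

\subsection{Definitions}

Throughout, $p$ is an odd prime, $k=\overline{\FF}_p$, $W=W(k)$,
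$W_n=W/p^n$ and $K=W[1/p]$. Picard groups are written additively, and
$c_1$ is the Chern class with values in $H^1(\Omega^1)$. A K3 surface $S$
over $k$ has $H^0(\Omega^1_S)=H^2(\Omega^1_S)=0$ and
$h^1(\Omega^1_S)=20$ by \cite{RS}.

Call a threefold $V$ {\em elementary} if it is obtained from a
$\PP^1$-bundle over a smooth projective rational surface by successively
blowing up smooth rational curves. The projective bundle and blowup
formulas for Hodge cohomology \cite{Gr} give
\begin{equation}\label{eq:elem}
H^q(\OO_V)=0\ (q>0),\quad H^q(\Omega^1_V)=0\ (q\neq1),\quad
c_1:\Pic V\otimes k\cong H^1(\Omega^1_V).
\end{equation}

Let a K3 surface $S$ be embedded as an anticanonical divisor in two
elementary threefolds $V_1$ and $V_2$, with normal bundles satisfying
$N_1\otimes N_2\cong\OO_S$. Gluing along $S$ gives a Tyurin variety $X$.
It is a proper scheme, and its completed local ring at a closed point of
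$S$ is $k[[u,v,y,z]]/(uv)$. We have
\begin{equation}\label{eq:pic}
\Pic X=\ker(\Pic V_1\oplus\Pic V_2\longrightarrow\Pic S),
\end{equation}
where the map is the difference of the restrictions. In particular the
dualizing sheaf of $X$ is trivial. The Mayer-Vietoris sequence gives
$H^1(\OO_X)=H^2(\OO_X)=0$.

Let $L\subset\Pic S$ be the image of the map in (\ref{eq:pic}). Let
$\kappa_i\in H^1(S,T_S\otimes N_i^{-1})$ be the class of the extension
\[
0\longrightarrow T_S\longrightarrow T_{V_i}|_S\longrightarrow N_i
\longrightarrow0 .
\]
The product $\kappa_1\wedge\kappa_2$ lies in
$H^2(S,\wedge^2T_S\otimes N_1^{-1}\otimes N_2^{-1})\cong H^2(\OO_S)\cong k$.

\begin{defn}
A Tyurin variety with elementary components is {\em admissible} if
\begin{enumerate}
\item[(A)] $L$ has rank $21$, and $p$ divides its discriminant exactly
once;
\item[(B)] $\kappa_1\wedge\kappa_2\neq0$.
\end{enumerate}
\end{defn}

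Condition (A) provides a line bundle of a kind studied by Ogus
\cite{Og}. We prove the few facts about it that we need.

\begin{lem}\label{lem:xi}
Assume {\rm(A)}. Then $c_1(L)$ spans $H^1(\Omega^1_S)$, and there is a
class $\xi\in L$ such that $c_1(\xi)=0$ and $p$ divides $\xi^2$ exactly
once. This class is not in $p\Pic S$, and it does not extend to any
smooth lifting of $S$ over $W_2$.
\end{lem}

\begin{proof}
Since $p$ is odd, $L\otimes\ZZ_p$ is the orthogonal sum of a unimodular
lattice $U$ of rank $20$ and a vector whose square has valuation $1$. Let
$\xi\in L$ be congruent to this vector modulo $p^2$. The cup product on
$H^1(\Omega^1_S)$ is perfect and computes intersection numbers modulo
$p$. So $U\otimes k$ maps isomorphically onto $H^1(\Omega^1_S)$, and
$c_1(\xi)$ is zero because it is orthogonal to the image. As
$p^2\nmid\xi^2$, we have $\xi\notin p\Pic S$.

Suppose that $\xi$ extends to a lifting $S_2$. The $W_2$-module
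$H^1(\Omega^1_{S_2/W_2})$ is free with reduction $H^1(\Omega^1_S)$, since
$\Omega^1_S$ has no other cohomology. The Chern class of the extension
is therefore divisible by $p$. Its cup square gives $\xi^2=0$ in $W_2$,
a contradiction.
\end{proof}

\subsection{The obstruction to smoothing}

As in \cite{Fr}, the sheaf of K\"ahler differentials of $X$ is described
by two exact sequences
\begin{gather}
0\longrightarrow N_1^{-1}\otimes N_2^{-1}\longrightarrow\Omega^1_X
\longrightarrow\Ob\longrightarrow0,\label{eq:tors}\\
0\longrightarrow\Ob\longrightarrow\Omega^1_{V_1}\oplus\Omega^1_{V_2}
\longrightarrow\Omega^1_S\longrightarrow0.\label{eq:mv}
\end{gather}
The first map in (\ref{eq:tors}) sends $u\otimes v$ to the torsion form
$u\,dv=-v\,du$. We also have
$\mathcal{E}xt^1(\Omega^1_X,\OO_X)\cong N_1\otimes N_2\cong\OO_S$. Let
\[
\partial:H^1(\Ob)\longrightarrow H^2(N_1^{-1}\otimes N_2^{-1})\cong k
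\]
be the connecting map of (\ref{eq:tors}). We will see in section 5 that
its nonvanishing prevents $X$ from being smoothed over $k$.

\begin{prop}\label{prop:obs}
If $X$ is admissible, then $\partial\neq0$.
\end{prop}

\begin{proof}
Write $\xi=\xi_1|_S-\xi_2|_S$ with $\xi_i\in\Pic V_i$. Choose an affine
cover $\{U_\lambda\}$ of $X$ on which $\xi_i$ has transition functions
$g_{i,\lambda\mu}$, and put
$g_{\lambda\mu}=(g_{1,\lambda\mu}/g_{2,\lambda\mu})|_S$. Since
$c_1(\xi)=0$, there are $1$-forms $\varphi_\lambda$ on $S\cap U_\lambda$
with
\[
\dlog g_{\lambda\mu}=\varphi_\mu-\varphi_\lambda .
\]
The forms $d\varphi_\lambda$ glue to a global $2$-form $\theta$ on $S$.

We claim that $\theta\neq0$. Otherwise the $\varphi_\lambda$ are closed
and we can apply the Cartier operator $C$. It fixes
$\dlog g_{\lambda\mu}$, so the forms $\varphi_\lambda-C\varphi_\lambda$
glue to a global $1$-form, which must be zero. By Cartier's theorem we
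have $\varphi_\lambda=\dlog h_\lambda$ after refining the cover. Then
$g_{\lambda\mu}h_\lambda/h_\mu$ has differential zero and is a $p$-th
power. Hence $\xi\in p\Pic S$, contrary to Lemma \ref{lem:xi}.

Lift $\varphi_\lambda$ to a $1$-form $\psi_\lambda$ on
$V_2\cap U_\lambda$. By (\ref{eq:mv}), the cocycle
\[
(\dlog g_{1,\lambda\mu},\ \dlog g_{2,\lambda\mu}+\psi_\mu-\psi_\lambda)
\]
defines a class $\eta\in H^1(\Ob)$. It suffices to prove that
\begin{equation}\label{eq:formula}
\partial\eta=\pm\,\theta(\kappa_1\wedge\kappa_2).
\end{equation}

The sheaf $\EE=\Omega^1_X\otimes\OO_S$ is locally free on $S$, with basis
$du,dv,dy,dz$. The quotient $\mathcal{Q}$ of $\wedge^2\EE$ by the line
spanned by $du\wedge dv$ is the fibre product of $\Omega^2_{V_1}|_S$ and
$\Omega^2_{V_2}|_S$ over $\Omega^2_S$. Consider the $k$-linear map
$\Omega^1_X\to\wedge^2\EE$ given by $\alpha\mapsto d\alpha|_S$. It sends
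$fu\,dv$ to $f\,du\wedge dv$. So we have a commutative diagram of abelian
sheaves
\[
\begin{CD}
0@>>>N_1^{-1}\otimes N_2^{-1}@>>>\Omega^1_X@>>>\Ob@>>>0\\
@.@|@VVV@VVV\\
0@>>>N_1^{-1}\otimes N_2^{-1}@>>>\wedge^2\EE@>>>\mathcal{Q}@>>>0,
\end{CD}
\]
and we may compute $\partial\eta$ from the lower row.

The image of $\eta$ in $H^1(\mathcal{Q})$ is represented by
$(0,(d\psi_\mu-d\psi_\lambda)|_S)$. The forms $d\psi_\lambda|_S$ are local
liftings of $\theta$ in the sequence
\[
0\longrightarrow\Omega^1_S\otimes N_2^{-1}\longrightarrow
\Omega^2_{V_2}|_S\longrightarrow\Omega^2_S\longrightarrow0 .
\]
Hence this cocycle takes values in the subsheaf
$\Omega^1_S\otimes N_2^{-1}$ of $\mathcal{Q}$. Up to sign it represents
the contraction of $\theta$ with $\kappa_2$. The inverse image of this
subsheaf in $\wedge^2\EE$ is
\[
\EE\wedge N_2^{-1}=(\EE/N_2^{-1})\otimes N_2^{-1}
=\Omega^1_{V_1}|_S\otimes N_2^{-1}.
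\]
Over this subsheaf the lower row is therefore the conormal sequence of
$S$ in $V_1$, tensored with $N_2^{-1}$. Its connecting map is
contraction with $\pm\kappa_1$. This proves (\ref{eq:formula}).
\end{proof}

\section{Involutions of K3 surfaces}

\subsection{The threefolds $V(\sigma,M,\Gamma)$}

Let $\sigma$ be an involution of a K3 surface $S$ whose fixed locus is a
nonempty smooth curve $R$. The quotient $\pi:S\to B$ is a finite flat
double cover of a smooth surface. We have $H^1(\OO_B)=0$ and
$\pi^*K_B=-R$, so $B$ is rational by Castelnuovo's criterion.

For a line bundle $M$ on $S$ we form the rank $2$ bundle $\pi_*M$, as in
Schwarzenberger \cite{Sw}. The surjection $\pi^*\pi_*M\to M$ embeds $S$
in $Y=\PP(\pi_*M)$ as a bisection. The class $K_Y+S$ is pulled back from
$B$ and is trivial on $S$. Since $\Pic B$ is torsion-free, $S$ is
anticanonical in $Y$.

For a vector bundle $\mathcal{F}$ on $S$, write
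$\delta:H^0(\mathcal{F}(R)|_R)\to H^1(\mathcal{F})$ for the connecting
map.

\begin{lem}\label{lem:kappa}
The normal bundle of $S$ in $Y$ is $N_Y=M\otimes\sigma^*M^{-1}(2R)$. The
class of the normal bundle sequence is $\delta(\nu)$, where $\nu$ is a
nowhere vanishing section of $T_S\otimes N_Y^{-1}(R)|_R$ with values in
the $(-1)$-eigenline of $\sigma$. Replacing $M$ by $M(D)$, for a
component $D$ of $R$, leaves $N_Y$ unchanged and changes the sign of
$\nu$ on $D$ only.
\end{lem}

\begin{proof}
Near a point of $R$ choose local coordinates $z,r$ with $\sigma^*z=z$ and
$\sigma^*r=-r$, and a generator $m$ of $M$. Then $z$ and $t=r^2$ are
coordinates on $B$, and $m,rm$ is a basis of $\pi_*M$. The ratio of these
two sections is a fibre coordinate $w$ on $Y$. The surface $S$ is given
by $w^2=t$, and $w|_S=r$.

The second evaluation map $\pi^*\pi_*M\to\sigma^*M$ identifies the kernel
of $\pi^*\pi_*M\to M$ with $\sigma^*M(-R)$. Thus
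$T_{Y/B}|_S=M\otimes\sigma^*M^{-1}(R)$, and up to a universal nonzero
constant $\partial_w$ corresponds to $m/(r\sigma^*m)$. Let $n$ be the
image of $\partial_t$ in $N_Y$. The map $T_{Y/B}|_S\to N_Y$ is an
isomorphism away from $R$ and sends $\partial_w$ to $-2rn$. This gives
the formula for $N_Y$, with $n$ a universal multiple of
$m/(r^2\sigma^*m)$.

The inverse of this map is a global rational splitting
$n\mapsto-\partial_w/2r$ of the normal bundle sequence. Its difference
from the local regular splitting $n\mapsto\partial_t$ is
\[
n\longmapsto\frac{\partial_w+2r\partial_t}{2r}=\frac{\partial_r}{2r},
\]
where $\partial_r$ is the coordinate vector field on $S$. Up to an
overall sign, $\nu$ is the polar part of this difference, and it has the
stated form. Finally, passing to $M(D)$ replaces $m$ by $m/r$ near $D$,
which changes the sign of $m/\sigma^*m$. It has no effect near the other
components.
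\end{proof}

Suppose that $S$ is anticanonical in a smooth threefold, with normal
bundle $N$ and extension class $\kappa$, and blow up a smooth curve
$C\subset S$. The strict transform of $S$ is isomorphic to $S$. It is
again anticanonical, and its normal bundle is $N(-C)$. The differential of
the blowup is the identity on $T_S$ and induces the inclusion
$N(-C)\to N$. So the new extension class is $\kappa$ multiplied by the
equation of $C$.

Now let $\Gamma$ be a sum of smooth rational curves on $S$, with
repetitions allowed, and let $s_\Gamma$ be its equation. Define
$V(\sigma,M,\Gamma)$ by blowing up these curves in $Y$ one after another,
each time on the strict transform of $S$. Any order may be used. This is
an elementary threefold in which $S$ is anticanonical, with
\begin{equation}\label{eq:N}
N=M-\sigma^*M+2R-\Gamma,\qquad\kappa=\delta(s_\Gamma\nu).
\end{equation}
The image of its Picard group in $\Pic S$ is generated by
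$\pi^*\Pic B$, $M$ and the components of $\Gamma$.

\subsection{A pair of involutions}

Let $V_i=V(\sigma_i,M_i,\Gamma_i)$ for $i=1,2$, and assume that
$N_1+N_2=0$.

\begin{prop}\label{prop:res}
Suppose that $R_1$ and $R_2$ have no common component, and that there
are components $D_i\subset R_i$ with $D_1\cdot D_2=1$. Suppose that the
point $x_0=D_1\cap D_2$ is not on $\Gamma_1+\Gamma_2$, and that
$\sigma_1$ and $\sigma_2$ have different $(-1)$-eigenlines at $x_0$. Then
$\kappa_1\wedge\kappa_2\neq0$ for at least one of the four pairs
obtained by keeping each $M_i$ or replacing it by $M_i+D_i$.
\end{prop}

\begin{proof}
The tensor product of the complexes $\OO_S\to\OO_S(R_i)$ is the Koszul
resolution of $\OO_S(R_1+R_2)|_{R_1\cap R_2}$. By (\ref{eq:N}),
$\pm\kappa_1\wedge\kappa_2$ is the image of the section
$s_{\Gamma_1}s_{\Gamma_2}\,\nu_1\wedge\nu_2$ on $R_1\cap R_2$ under the
iterated connecting map of this resolution. It is therefore a sum of
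residues $c_x$ over the points $x\in R_1\cap R_2$, and $c_x$ is bilinear
in the germs of $\nu_1$ and $\nu_2$ at $x$.

At $x_0$ the intersection is transverse and the section is nonzero, so we
get a nonzero element of $\Ext^2(\OO_{x_0},\OO_S)$. The map
$\Ext^2(\OO_{x_0},\OO_S)\to H^2(\OO_S)$ is Serre dual to the isomorphism
$H^0(\OO_S)\to H^0(\OO_{x_0})$. Hence $c_{x_0}\neq0$. By Lemma
\ref{lem:kappa}, replacing $M_i$ by $M_i+D_i$ changes the sign of the
terms $c_x$ with $x\in D_i$ and fixes the others. The alternating sum of
the four values of $\kappa_1\wedge\kappa_2$ is thus $\pm4c_{x_0}\neq0$.
\end{proof}

\section{The variety $X$}

\subsection{Curves on a Kummer surface}

Let $E$ be a supersingular elliptic curve over $k$. Let $S$ be the Kummer
surface of $A=E\times E$, whose points we write as $(x,y)$. Denote by $G$
and $F$ the fibre classes of the two maps $S\to E/\pm1=\PP^1$ induced by
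$x$ and $y$ respectively. For $a,b\in E[2]$ and $\alpha\in\End E$ we have
the following smooth rational curves on $S$:
\begin{itemize}
\item the exceptional curve $e_{a,b}$ over the point $(a,b)$;
\item the curve $P_b$ coming from $\{y=b\}$;
\item the curve $C(\alpha,a)$ coming from $\{x=\alpha y+a\}$.
\end{itemize}
Put $Q_a=C(0,a)$ and $T(\alpha,a)=C(\alpha,a)+C(-\alpha,a)$. Each
$C(\alpha,a)$ is disjoint from $P_0$, because the corresponding curves on
$A$ meet only at $(a,0)$ and are transverse there.

Let $\sigma_1$ be the involution induced by $(x,y)\mapsto(-x,y)$. Its
fixed curve is $R_1=\sum P_b+\sum Q_a$. The quotient $B_1$ is the blowup
of $\PP^1\times\PP^1$ in the sixteen points $(a,b)$, and
$\pi_1^*\Pic B_1$ is spanned by $F$, $G$ and the $e_{a,b}$.

The map $y\mapsto\alpha y+a$ induces a self-map of $\PP^1$ of degree
$\deg\alpha$, and $T(\alpha,a)$ is the pullback to $S$ of the strict
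transform of its graph. In the same way $2P_b$ is the pullback of the
strict transform of a ruling. Therefore
\begin{equation}\label{eq:T}
T(\alpha,a)\sim G+(\deg\alpha)F-\sum_b e_{\alpha b+a,b},\qquad
2P_b\sim F-\sum_a e_{a,b}.
\end{equation}
Since $T(0,a)=2Q_a$, it follows that
\begin{equation}\label{eq:R}
2R_1+4G\sim4F+4\sum_aQ_a\sim8G+4F-2\sum_{a,b}e_{a,b}.
\end{equation}

Recall that $\NS(A)$ is the orthogonal sum of a hyperbolic plane and of
$\End E$ with the form $-2\deg$. After inverting $2$, the lattice $\Pic S$
is the orthogonal sum of $\NS(A)$, with its form doubled, and the span of
the $e_{a,b}$. Hence
\begin{equation}\label{eq:lattice}
\Pic S\otimes\ZZ_p=\Lambda\perp(\End E\otimes\ZZ_p).
\end{equation}
Here $\Lambda$ is the unimodular lattice of rank $18$ spanned by $F$, $G$
and the $e_{a,b}$, and the form on the second summand is a unit times
$\deg$. The component of $C(\alpha,a)$ in the second summand is a unit
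times $\alpha$.

\subsection{Definition of $X$}

Fix $\beta\in\End E$ and a nonzero point $a_0\in E[2]$. Let $\sigma_2$ be
the involution of $S$ induced by
\[
(x,y)\longmapsto(-x+2\beta y+a_0,\ y).
\]
It interchanges $e_{a,b}$ and $e_{a+a_0,b}$. Its fixed curve $R_2$ comes
from $\{2(x-\beta y)=a_0\}$, and consists of two smooth fibres of the map
$S\to\PP^1$ induced by $x-\beta y$. Let $G_\beta$ be the fibre class of
this map. It is the image of $G$ under the automorphism induced by
$(x,y)\mapsto(x+\beta y,y)$. So
$G_\beta\sim2C(\beta,0)+\sum_be_{\beta b,b}$, and (\ref{eq:T}) gives
\begin{equation}\label{eq:G}
G_\beta+\sigma_1^*G_\beta\sim2G+2(\deg\beta)F.
\end{equation}

\begin{lem}\label{lem:recipe}
Let $\alpha_1,\alpha_2,\alpha_3\in\End E$ span a lattice of rank $3$ that
contains $\beta$ and whose discriminant is divisible by $p$ exactly once.
Let $\Gamma$ be the sum of three divisors $T(\alpha_j,a_j)$, $j=1,2,3$,
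and of any number of curves $Q_a$, $P_b$ and $e_{a,b}$ with $b\neq0$.
Suppose that
\begin{equation}\label{eq:Gamma}
\Gamma\sim4\sum_aQ_a+(4+4\deg\beta)F+M_2-\sigma_2^*M_2
\end{equation}
for some integral combination $M_2$ of the $e_{a,b}$. Put
$M_1=-2G_\beta$. Then, after possibly adding a component of $R_i$ to
$M_i$, the union
\[
X=V(\sigma_1,M_1,\Gamma)\cup_SV(\sigma_2,M_2,0)
\]
is an admissible Tyurin variety.
\end{lem}

\begin{proof}
We have $R_2\sim2G_\beta$, so (\ref{eq:N}) gives
\[
N_1+N_2=2(G_\beta+\sigma_1^*G_\beta)+2R_1+M_2-\sigma_2^*M_2-\Gamma .
\]
This is zero by (\ref{eq:R}), (\ref{eq:G}) and (\ref{eq:Gamma}).

For (B) we apply Proposition \ref{prop:res}, with $D_1=P_0$ and with
$D_2$ either component of $R_2$. The components of $R_1$ are rational and
those of $R_2$ are elliptic, so there is none in common. We have
$P_0\cdot G_\beta=1$, and $\Gamma$ is disjoint from $P_0$. The point
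$x_0$ comes from a point $(c,0)\in A$ with $2c=a_0$. There the map from
$A$ to $S$ is \'etale, and the two involutions act on the tangent space by
\[
(\dot x,\dot y)\mapsto(\dot x,-\dot y),\qquad
(\dot x,\dot y)\mapsto(-\dot x+2\,d\beta(\dot y),\ \dot y).
\]
Their $(-1)$-eigenlines are the two coordinate axes. This proves (B).

For (A), suppose first that $\beta=0$. Then $\sigma_2$ preserves
$\Lambda$ and acts by $-1$ on the second summand of (\ref{eq:lattice}),
so its invariants lie in $\Lambda$. Conjugating by
$(x,y)\mapsto(x+\beta y,y)$, we see that in general $\pi_2^*\Pic B_2$
lies in $\Lambda+\ZZ_pG_\beta$. So do the $M_i$ and the components of the
$R_i$. Since $L$ contains $\pi_1^*\Pic B_1$ and the components of
$\Gamma$, we conclude that
\[
L\otimes\ZZ_p=\Lambda\perp(\ZZ_p\alpha_1+\ZZ_p\alpha_2+\ZZ_p\alpha_3).
\qedhere
\]
\end{proof}

\begin{prop}\label{prop:all}
Admissible Tyurin varieties exist for every odd $p$.
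\end{prop}

\begin{proof}
The ring $\End E\otimes\ZZ_p$ is the maximal order in the quaternion
division algebra over $\QQ_p$. Its norm form is
$\langle1,-\epsilon,-p,p\epsilon\rangle$, where $\epsilon$ is a nonsquare
unit. Choose $\alpha_1,\alpha_2,\alpha_3\in\End E$ congruent modulo $p^2$
to the first three basis vectors. They span a lattice as in Lemma
\ref{lem:recipe}. Take for $\beta$ a multiple of $\alpha_1$ so large that
\[
m=1+4\deg\beta-\sum_j\deg\alpha_j\geq0 .
\]
Let $a_1,a_2,a_3\in E[2]$ be distinct. By (\ref{eq:T}),
\[
2Q_{a_j}-T(\alpha_j,a_j)\sim-(\deg\alpha_j)F
+\sum_{b\neq0}(e_{\alpha_jb+a_j,b}-e_{a_j,b}).
\]
Write $F_b=2P_b+\sum_ae_{a,b}$ for the singular fibres in $|F|$, fix
$b_0\neq0$, and put
\begin{align*}
\Gamma={}&\sum_jT(\alpha_j,a_j)
+\Bigl(4\sum_aQ_a-2\sum_jQ_{a_j}\Bigr)+mF_{b_0}\\
&+\sum_{b\neq0}\Bigl(F_b+\sum_j(e_{\alpha_jb+a_j,b}-e_{a_j,b})\Bigr).
\end{align*}
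The divisors in large parentheses are effective because the $a_j$ are
distinct. Relation (\ref{eq:Gamma}) holds with $M_2=0$, and the lemma
applies.
\end{proof}

\subsection{A projective example}

Let $\rho$ denote the sum of the Picard numbers of $V_1$ and $V_2$.

\begin{prop}\label{prop:proj}
For $p=3$ there is a projective admissible Tyurin variety with $\rho=52$.
\end{prop}

\begin{proof}
Let $E$ be the supersingular curve $w^2=z^3-z$. We take $\beta=0$, and
for $\alpha_1,\alpha_2,\alpha_3$ we take the identity and the
automorphisms
\[
(z,w)\mapsto(z+1,w),\qquad(z,w)\mapsto(-z,\sqrt{-1}\,w).
\]
Here $\alpha_2$ has order $3$, while $\alpha_3$ and
$\alpha_3\alpha_2^{-1}$ have order $4$. The Gram matrix of the form
$2\deg$ is therefore
\[
\begin{pmatrix}2&-1&0\\-1&2&0\\0&0&2\end{pmatrix},
\]
of determinant $6$. Let $a_0$ be the point of order $2$ with $z=1$. The
points $\alpha_j^{-1}a_0$ have $z=1,0,-1$. So each nonzero point of
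$E[2]$ is sent into $\{0,a_0\}$ by exactly one of the $\alpha_j$.

Choose $b_0\neq0$ and $a'\notin\{0,a_0\}$ in $E[2]$, and put
\[
\Gamma=\sum_jT(\alpha_j,\alpha_jb_0)+6Q_0+4Q_{a'}+2P_{b_0}+4e_{0,b_0}.
\]
By (\ref{eq:T}) we have $\Gamma\sim8G+4F-\sum n_{a,b}e_{a,b}$ for
certain integers $n_{a,b}$. The five terms of $\Gamma$ contribute to
$n_{a,b}+n_{a+a_0,b}$ as follows:
\[
\begin{array}{c|cc}
&a\in\{0,a_0\}&a\notin\{0,a_0\}\\ \hline
b\neq b_0&1+3+0+0+0&2+0+2+0+0\\
b=b_0&3+3+0+2-4&0+0+2+2+0
\end{array}
\]
Every entry equals $4$. Hence $\sum(2-n_{a,b})e_{a,b}$ has the form
$M_2-\sigma_2^*M_2$, and (\ref{eq:Gamma}) follows from (\ref{eq:R}).
Lemma \ref{lem:recipe} gives an admissible $X$. The divisor $\Gamma$
consists of $22$ curves. The surface $B_1$ has Picard number $18$, and
$B_2$ has Picard number $10$ because $2K_{B_2}^2=R_2^2=0$. So
$\rho=(19+22)+11=52$.

It remains to arrange that $X$ is projective. Since $\alpha_j$ is an
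automorphism, the curves $x=\pm\alpha_jy+a$ on $A$ meet only at points of
$A[2]$, and transversely. So the two components of each
$T(\alpha_j,\alpha_jb_0)$ are disjoint, and we blow them up together. All
the centres used to form $V_1$ are then $\sigma_1$-invariant. So are the
classes $M_1$ and $M_2$, which are combinations of $G$, $P_0$ and the
$e_{a,b}$.

Some combination $H_1$ of the tautological class and the exceptional
divisors over these centres is ample relative to $B_1$. The tautological
class $H_2$ on $V_2$ is ample relative to $B_2$. The difference
$H_2|_S-H_1|_S$ is $\sigma_1$-invariant, so twice this difference comes
from $B_1$. After doubling both classes and adding a class from $B_1$ to
$H_1$, we may assume that $H_1|_S=H_2|_S$.

As $\beta=0$, the two involutions commute. For $h$ ample on $S$, the
class $(1+\sigma_1^*)(1+\sigma_2^*)h$ is therefore the pullback of an
ample class $h_i$ from each $B_i$. For large $n$ the classes $H_i+nh_i$
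are ample on $V_i$ and agree on $S$. By (\ref{eq:pic}) they define an
ample line bundle on $X$.
\end{proof}

\section{Deformations of $X$}

\subsection{Proof of the main theorem}

We now have everything needed for our main result.

\begin{thm}\label{thm:main}
For every odd prime $p$ there is a Tyurin variety $X$ over $k$ with the
following properties.
\begin{enumerate}
\item Every flat deformation of $X$ over a local Artinian $k$-algebra
with residue field $k$ is trivial. In particular $X$ has no smoothing in
characteristic $p$, even to first order.
\item $X$ has a flat formal lifting $\XX$ over $W$, unique up to
isomorphism.
\item $\XX$ is regular and semistable. Its completed local ring at each
closed point of $S$ is $W[[u,v,y,z]]/(uv-p)$.
\item The generic fibre $Z$ of $\XX$ is a smooth proper analytic
threefold over $K$ with trivial canonical bundle and
$H^1(\OO_Z)=H^2(\OO_Z)=H^1(T_Z)=0$.
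\end{enumerate}
In fact every admissible Tyurin variety has these properties.
\end{thm}

\begin{proof}
By Proposition \ref{prop:all} it is enough to prove the last sentence.
Since $X$ is a reduced local complete intersection, its first order
deformations are given by $\Ext^1(\Omega^1_X,\OO_X)$ and its obstructions
lie in $\Ext^2(\Omega^1_X,\OO_X)$; see \cite{Il}. By Serre duality these
spaces are dual to $H^2(\Omega^1_X)$ and $H^1(\Omega^1_X)$ respectively.

\begin{step1}
$H^2(\Omega^1_X)=0$, and $H^1(\Omega^1_X)$ is spanned by Chern classes of
line bundles on $X$.
\end{step1}

By (\ref{eq:elem}), (\ref{eq:mv}) and Lemma \ref{lem:xi}, we have
$H^2(\Ob)=0$ and $h^1(\Ob)=\rho-20$. As $H^1(\OO_S)=0$, the sequence
(\ref{eq:tors}) gives
\[
0\longrightarrow H^1(\Omega^1_X)\longrightarrow H^1(\Ob)
\stackrel{\partial}{\longrightarrow}k\longrightarrow H^2(\Omega^1_X)
\longrightarrow0 .
\]
Proposition \ref{prop:obs} now shows that $H^2(\Omega^1_X)=0$ and
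$h^1(\Omega^1_X)=\rho-21$.

By (\ref{eq:pic}), $\Pic X$ is a direct summand of
$\Pic V_1\oplus\Pic V_2$ of rank $\rho-21$. So $\Pic X\otimes k$ injects
into $H^1(\Omega^1_{V_1})\oplus H^1(\Omega^1_{V_2})$. This injection
factors through $H^1(\Omega^1_X)$, and comparing dimensions completes
Step 1. Since $\Ext^1(\Omega^1_X,\OO_X)=0$, we have also proved (1) and
the uniqueness in (2).

\begin{step2}
A flat lifting $X_n$ of $X$ over $W_n$ extends over $W_{n+1}$.
\end{step2}

Let $o\in\Ext^2(\Omega^1_X,\OO_X)$ be the obstruction. By Step 1 it is
enough to show that $o$ pairs to zero with $c_1(\mathcal{L})$ for each
$\mathcal{L}\in\Pic X$. This is a standard semiregularity argument, which
we recall.

The members of an affine cover of $X_n$ lift to $W_{n+1}$. Since
$H^1(\mathcal{E}xt^1(\Omega^1_X,\OO_X))=H^1(\OO_S)=0$, the liftings can be
chosen isomorphic on overlaps. The failure of the isomorphisms to be
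compatible on triple overlaps is a $2$-cocycle $\Delta$ with values in
$T_X=\mathcal{H}om(\Omega^1_X,\OO_X)$, whose class maps to $o$.

Now $\mathcal{L}$ extends to $X_n$ because $H^2(\OO_X)=0$. We may assume
that the extension is trivial on each member of the cover. Lifting its
transition functions turns the isomorphisms above into isomorphisms of
pairs consisting of a scheme and a line bundle. On triple overlaps we
obtain a $2$-cocycle lifting $\Delta$, with values in the Atiyah
extension
\[
0\longrightarrow\OO_X\longrightarrow\mathcal{A}_{\mathcal{L}}
\longrightarrow T_X\longrightarrow0 .
\]
So $\Delta$ is killed by the connecting map $H^2(T_X)\to H^3(\OO_X)$.
This map is cup product with $\pm c_1(\mathcal{L})$. Hence $o=0$, and (2)
follows.

\begin{step3}
The local equation of $\XX$ along $S$ is $uv=p$.
\end{step3}

At a closed point of $S$, the completed local ring of a flat lifting has
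the form $W[[u,v,y,z]]/(uv-pf)$ with $f\in W[[y,z]]$. We must show that
$f$ is a unit.

Each affine open subset of $X$ has a lifting over $W_2$ obtained by
gluing smooth liftings of its two components along a smooth lifting of
their intersection. This glued lifting is unique up to isomorphism. The
difference between $X_2=\XX\otimes W_2$ and the glued liftings is
therefore a global section of
$\mathcal{E}xt^1(\Omega^1_X,\OO_X)\cong\OO_S$, given locally by $f$
modulo $p$. This section vanishes either nowhere or identically.

Suppose that it vanishes identically, so that $X_2$ is locally a glued
lifting. The Jacobian ideal of $X_2$ over $W_2$ then defines a smooth
lifting $S_2$ of $S$. Blowing up $S_2$ separates $X_2$ into smooth
liftings of $V_1$ and $V_2$, each containing $S_2$. All line bundles on
$V_i$ extend to these liftings, since $H^2(\OO_{V_i})=0$. So every class
in $L$ extends to $S_2$, which contradicts Lemma \ref{lem:xi}. Thus $f$ is
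a unit, and absorbing it into $u$ gives (3).

\begin{step4}
The generic fibre is a rigid Calabi-Yau threefold.
\end{step4}

It is smooth by Step 3, and proper because $X$ is proper. The vanishing
of $H^1(\OO_X)$ and $H^2(\OO_X)$ implies the same for $\XX$, and shows
that a trivialization of the dualizing sheaf lifts to $\XX$. The local
equation shows that $\Omega^1_{\XX/W}$ has no $p$-torsion. Hence
$H^2(\Omega^1_{\XX/W})/p$ injects into $H^2(\Omega^1_X)=0$. By Nakayama's
lemma $H^2(\Omega^1_Z)=0$, and by Serre duality $H^1(T_Z)=0$.
\end{proof}

\subsection{A rigid Calabi-Yau threefold over a number field}

When $X$ is projective, the theorem produces an algebraic variety.

\begin{thm}
Let $p=3$. There is a smooth projective Calabi-Yau threefold $Z$ over $K$
with $h^{1,1}=30$ and $h^{2,1}=0$ such that:
\begin{enumerate}
\item $Z_{\overline K}$ can be defined over a number field;
\item $Z$ has a regular projective model over $W$ whose special fibre is
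a union of two rational threefolds meeting transversely in a K3 surface;
\item if $K'/K$ is finite, then every component of the special fibre of
a normal proper flat model of $Z_{K'}$ is ruled. In particular no proper
flat model of $Z_{K'}$ has a special fibre that is smooth or has only
nodes.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:main} to the variety of Proposition
\ref{prop:proj}. An ample line bundle on $X$ extends to $\XX$ because
$H^2(\OO_X)=0$. So $\XX$ is the completion of a regular projective
$W$-scheme, and its generic fibre $Z$ is a rigid Calabi-Yau threefold.
This gives (2). It also gives (1), since a smooth projective variety in
characteristic zero with $H^1(T)=0$ is geometrically defined over
$\overline{\QQ}$. By flatness and (\ref{eq:tors}),
\[
-h^{1,1}(Z)=\chi(\Omega^1_Z)=\chi(\Omega^1_X)=2-(\rho-20)=-30 .
\]

For (3), let $\varpi$ be a uniformizer of $K'$ and let $e=[K':K]$. After
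base change our model has local equation $uv=\varpi^e$. Its standard
resolution is a regular model whose special fibre consists of $V_1$,
$V_2$ and $e-1$ $\PP^1$-bundles over $S$. All of these are ruled. By
Abhyankar's lemma \cite[VI.1.2]{Ko}, a component of the special fibre of
any other normal proper model is either birational to one of them or is
itself ruled.

Finally, suppose that some proper flat model had a special fibre with at
worst nodes. This fibre would be integral, so the model would be normal
and Gorenstein with trivial dualizing sheaf. A resolution of the fibre
would then carry a nonzero $3$-form, which is impossible for a ruled
variety.
\end{proof}

\begin{question}
For which primes $p\geq5$ does a projective admissible Tyurin variety
exist?
\end{question}

\end{document}
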